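# Geometric optics for monostable reaction-diffusion equations without the KPP condition. An effective flux limiter on the front

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider reaction-diffusion equations in $\mathbb R^d$ under the hyperbolic scaling, with coefficients that depend on a slow variable and, periodically, on a fast one. For nonlinearities of KPP type, the limit is classically described by a Hamilton-Jacobi variational inequality. We treat general monostable nonlinearities, whose fronts may be pushed in some regions and pulled in others. We prove that $-\varepsilon\log u_\varepsilon$ converges to the unique solution of a Hamilton-Jacobi problem with a flux limiter on the free boundary. The flux limiter is given by the minimal speed of the pulsating fronts, and need not be assumed convex.

## 1. Introduction

Our purpose is to find the limit as $\varepsilon\to0$ of the solution of
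$$
\varepsilon\,\partial_tu_\varepsilon=\varepsilon^2\operatorname{div}\big(A(x,\tfrac x\varepsilon)Du_\varepsilon\big)-\varepsilon\, b(x,\tfrac x\varepsilon)\cdot Du_\varepsilon+f(x,\tfrac x\varepsilon,u_\varepsilon)\quad\text{in }Q=(0,\infty)\times\mathbb R^d,\tag{1.1}
$$
with $u_\varepsilon(0,\cdot)=u_0$. The nonlinearity is monostable: it vanishes at $u=0$ and $u=1$ and is positive in between.

Two situations are well understood. Under the KPP condition $f\le u\,\partial_uf|_{u=0}$, the invasion is determined by the linearization at $0$. The limit was found by Freidlin [13] and by Evans and Souganidis [12], and with a fast variable by Majda and Souganidis [23]. The front does not obey a local law: it is driven by the exponentially small tail of $u_\varepsilon$, and it may jump. For bistable nonlinearities the tail plays no role, and the front moves with the speed of the local travelling wave, see Gärtner [15] and Barles and Souganidis [8].

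A general monostable nonlinearity, for example one with a weak Allee effect, combines both mechanisms. The limit is known when there is no slow variable: see [4] for homogeneous media and [2, 21, 24, 25] for periodic ones. With a slow variable, comparison with KPP equations only gives inner and outer bounds on the invaded region, see e.g. [10]. To our knowledge, the limit has not been identified before, even for $\varepsilon u_t=\varepsilon^2u_{xx}+f(x,u)$. We identify it in every dimension. An example in §5 shows that it is given neither by the linearized equation, nor by Huygens' principle, nor by the faster of the two.

The idea comes from the work of Achdou and Tchou [1] on thin oscillating interfaces, which builds on [14, 19]. There, a thin layer is replaced by a transmission condition containing a *flux limiter*. The latter is a monotone limit of constants attached to truncated cell problems. Convergence is proved with a global corrector whose slope at infinity is known, and with a reduced set of test-functions. Problem (1.1) hides such a layer. The function $w_\varepsilon=-\varepsilon\log u_\varepsilon$ solves
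$$
\partial_tw_\varepsilon-\varepsilon\operatorname{div}(ADw_\varepsilon)+ADw_\varepsilon\cdot Dw_\varepsilon+b\cdot Dw_\varepsilon+\frac{f(u_\varepsilon)}{u_\varepsilon}=0,\tag{1.2}
$$
and the last term differs appreciably from $\partial_uf|_{u=0}$ only where $w_\varepsilon=O(\varepsilon)$. In the space of the variables $(x,w)$, the nonlinearity is thus confined to a thin layer along the hyperplane $\{w=0\}$.

Flux limiters have already been used for KPP equations with a prescribed interface, see [7, 20]. The competition between a nonlinear wave speed and pulling by a distant tail appears in the study of one-dimensional competition systems [16, 22].

In the rest of §1, we set the problem and state the main result. The correctors are built in §2. A comparison principle is proved in §3, and the convergence in §4. In §5, we derive the law of motion of the front.

### 1.1 Standing assumptions

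**[H0]** The functions $A(x,y)$, $b(x,y)$ and $g(x,y,u)$, $u\in[0,1]$, are smooth with bounded derivatives of every order $\ge0$, and $\mathbb Z^d$-periodic in $y$.

**[H1]** $A$ is symmetric and $A\ge\nu I$ with $\nu>0$. Moreover $\operatorname{div}_yb=0$ and $\int_{\mathbb T^d}b\,dy=0$.

**[H2]** $f=u(1-u)g$ and $g\ge r_0>0$. We set $r(x,y)=g(x,y,0)$.

**[H3]** $u_0:\mathbb R^d\to[0,1]$ is continuous, and $G=\{u_0>0\}$ is bounded and nonempty.

We write $d_G$ for the distance to $G$, and $v_0=2\sqrt{\nu r_0}$. By the maximum principle, $0<u_\varepsilon<1$ in $Q$.

### 1.2 The Hamiltonian and the flux limiter

**The Hamiltonian.** Let $H(x,p)$ be the periodic principal eigenvalue in
$$
(D_y-p)\cdot\big(A\,(D_y-p)\phi\big)-b\cdot(D_y-p)\phi+r\phi=H(x,p)\,\phi,\qquad\phi>0.\tag{1.3}
$$
It is classical that $H$ is continuous, and convex and differentiable in $p$. For some $\Lambda$,
$$
\nu|p|^2+r_0\le H(x,p)\le\Lambda(1+|p|^2).\tag{1.4}
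$$
For the lower bound, divide (1.3) by $\phi$, integrate, and use [H1] and Jensen's inequality. For the upper bound, evaluate (1.3) at a maximum point of $\phi$.

The Lagrangian $L(x,v)=\sup_p\,(p\cdot v-H(x,p))$ is continuous, and
$$
-\Lambda\le L(x,v)\le\frac{|v|^2}{4\nu}-r_0.\tag{1.5}
$$

**The cell problems.** For functions $\Psi(\xi,y)$ on $\mathbb R\times\mathbb T^d$, set $\nabla_p=p\,\partial_\xi+D_y$ and
$$
\mathcal N_{x,p,k}[\Psi]=-k\,\partial_\xi\Psi-\nabla_p\cdot\big(A(x,y)\nabla_p\Psi\big)+b(x,y)\cdot\nabla_p\Psi-f(x,y,\Psi).
$$
The equation $\mathcal N_{x,p,k}[\Psi]=0$ means that $\Psi(p\cdot y-kt,y)$ solves the microscopic equation with the slow variable frozen at $x$. A *front* is a solution with values in $(0,1)$ that tends to $1$ as $\xi\to-\infty$ and to $0$ as $\xi\to+\infty$, uniformly in $y$.

Fix a smooth nondecreasing function $\chi$, equal to $0$ on $[0,1]$, positive on $(1,\infty)$, and equal to $1$ on $[2,\infty)$. For $\rho>1$, the *truncated cell problem* is obtained by replacing $f$ with $f_\rho=\chi(e^\rho u)f$. This cuts the layer at $w/\varepsilon=\rho$. We shall use the following known results.

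**Theorem 1.1** (Berestycki and Hamel [9]; Hamel [18]). *Let $x\in\mathbb R^d$ and $p\ne0$.*

1. *The truncated problem has a front for exactly one value $k=E_\rho(x,p)>0$. This value is nondecreasing in $\rho$ and has a finite limit $E(x,p)$ as $\rho\to\infty$.*
2. *The problem with $f$ itself has a front if and only if $k\ge E(x,p)$. Moreover,*
$$
E(x,p)\ge\inf_{\mu>0}\frac{H(x,\mu p)}{\mu}.\tag{1.6}
$$
3. *All these fronts satisfy $\partial_\xi\Phi<0$.*
4. *If $k>E(x,p)$, then $\log\Phi\sim-\mu\xi$ as $\xi\to+\infty$, uniformly in $y$, where $\mu$ is the smallest positive root of $H(x,\mu p)=k\mu$.*

By parabolic regularity, the fronts are smooth with bounded derivatives. We set $E(x,0)=0$ and call $E$ the *flux limiter*. It equals $|p|\,c^*(x,p/|p|)$, where $c^*$ is the minimal speed of the pulsating fronts.

### 1.3 The effective problem

For $w:Q\to[0,\infty)$, let $\theta_w(x)=\inf\{t>0:\ w(t,x)=0\}$. Test-functions are smooth.

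**Definition 1.2.** A locally bounded upper semicontinuous function $w:Q\to[0,\infty)$ is a *subsolution* if it vanishes on $(0,\infty)\times G$ and, in the viscosity sense,
$$
\partial_tw+H(x,Dw)\le0\quad\text{at the points where }w>0,\tag{1.7}
$$
$$
E(x,D\theta_w)\le1\quad\text{in }\mathbb R^d.\tag{1.8}
$$
A lower semicontinuous function $w:Q\to[0,\infty)$ is a *supersolution* if $w\ge d_G^2/(Ct)-Ct$ for some $C>0$ and, in the viscosity sense,
$$
\partial_tw+H(x,Dw)\ge0\quad\text{at the points where }w>0,\tag{1.9}
$$
$$
\partial_tw+\max\big(E(x,Dw),H(x,Dw)\big)\ge0\quad\text{at the points where }w=0.\tag{1.10}
$$
A *solution* is a function that is both.

Lemma 3.2 will show that $\theta_w$ is Lipschitz continuous as soon as the other conditions on a subsolution hold, so (1.8) makes sense.

### 1.4 Main result and orientation

**Theorem 1.3.** *The effective problem has a unique solution $w$, and $-\varepsilon\log u_\varepsilon\to w$ locally uniformly in $Q$. The function $\theta=\theta_w$ is Lipschitz continuous and, locally uniformly,*
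$$
u_\varepsilon\to0\ \text{ in }\{t<\theta(x)\},\qquad u_\varepsilon\to1\ \text{ in }\{t>\theta(x)\}.
$$

Three comments are in order.

1. The values of $f$ away from $u=0$ enter the limit only through $E$. In the KPP case, (1.6) is an equality [25]. Then $E\le H$, and the flux limiter disappears from (1.10).
2. We do not know whether $E(x,\cdot)$ is always convex, and the proof does not require it.
3. The proof uses that the coefficients are independent of time, that $b$ has zero mean, and that $r>0$. We make no claim without these assumptions, and we obtain no rate of convergence.

We use Evans' perturbed test-functions [11]. The truncated cell problems give (1.8). The global cell problem, together with the slope of its solution at infinity, gives (1.10). The delicate case in the comparison principle is a contact on $\{w=0\}$. It is handled with one test-function, whose slope is that of a slowly decaying front.

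## 2. Correctors

### 2.1 Main result

Write $\|\Psi\|_2=|\Psi|+|D\Psi|+|D^2\Psi|$, a pointwise quantity. A smooth function $\Psi$ is a *strict supersolution* for $(x,p,k)$ on a set $S$ if $\mathcal N_{x,p,k}[\Psi]\ge c\|\Psi\|_2$ on $S$ for some $c>0$. *Strict subsolutions* are defined by $\mathcal N_{x,p,k}[\Psi]\le-c\|\Psi\|_2$. By [H0] and [H2], both properties persist when $(x,p,k)$ is slightly perturbed.

A *lower corrector* is a function $\Psi_-=\max(\Psi,0)$, where $\Psi$ is a strict subsolution on $\{\Psi\ge0\}$, such that
$$
\sup\Psi_-<1,\qquad\Psi_-=0\ \text{ for large }\xi,\qquad\Psi_-\ge\tfrac12\ \text{ for large }-\xi.
$$
An *upper corrector* is a continuous function $\Psi_+\le1$ such that, for some $C$,
$$
\min(1,e^{-\xi-C})\le\Psi_+\le e^{-\xi+C},\tag{2.1}
$$
and which is locally a minimum of functions taken from a finite family. This family consists of the constant $1$ and of smooth functions, each a strict supersolution on the set where it realizes the minimum.

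**Proposition 2.1.** *Let $x,p\in\mathbb R^d$ and $k>0$.*

1. *If $k<E(x,p)$, there is a lower corrector for $(x,p,k)$.*
2. *If $k>\max(E(x,p),H(x,p))$, there is an upper corrector for $(x,p,k)$.*

Correctors are used as follows. Let $\psi$ be smooth, with $(\partial_t\psi,D\psi)=(-k,p)$ at $(t_0,x_0)$, and let $\Psi_\pm$ be a corrector for $(x_0,p,k)$. When $\Psi((\psi+\sigma)/\varepsilon,x/\varepsilon)$ is inserted in (1.1), the residual is
$$
\mathcal N_{x,D\psi,-\partial_t\psi}[\Psi]+O(\varepsilon)\|\Psi\|_2.
$$
Hence there is a neighborhood of $(t_0,x_0)$ in which, for small $\varepsilon$ and every $\sigma\in\mathbb R$,
$$
\Psi_\pm\Big(\frac{\psi+\sigma}\varepsilon,\frac x\varepsilon\Big)\ \text{ is a supersolution }(+)\text{ or a subsolution }(-)\text{ of (1.1)}.\tag{2.2}
$$

In §2.2 and §2.3 we omit $x$ and $y$ from the arguments of $f$. We fix $a\in(0,\frac14)$ and $c_0>0$ such that $\partial_uf\le-c_0$ for $u\in[1-2a,1]$.

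### 2.2 The truncated cell problem: lower correctors

Suppose that $k<E(x,p)$. Choose $\rho$ with $E_\rho(x,p)>k$, and let $\Phi$ be a front of the truncated problem. For $0<\delta<\min(a,e^{-\rho})$,
$$
\mathcal N_{x,p,k}[\Phi-\delta]=(E_\rho-k)\,\partial_\xi\Phi+f_\rho(\Phi)-f(\Phi-\delta).
$$
We distinguish three regions.

- Where $\Phi\ge1-a$, the right side is at most $-c_0\delta$.
- The set $\{e^{-\rho}\le\Phi\le1-a\}$ is compact and independent of $\delta$. There the right side is at most $-c+C\delta$ with $c>0$. We fix $\delta$ so that this is negative.
- On the compact set $\{\delta\le\Phi\le e^{-\rho}\}$, we have $f_\rho(\Phi)=0$. The right side is at most $(E_\rho-k)\partial_\xi\Phi<0$.

Since $\|\Phi\|_2$ is bounded, $\max(\Phi-\delta,0)$ is a lower corrector. ∎

### 2.3 The global cell problem: upper correctors

Suppose that $k>\max(E,H)(x,p)$, and let $\phi$ be given by (1.3). Note that $f(u)\le ru+Cu^2$.

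**The case $p\ne0$.** For $M>0$, the function $Y=Me^{-\xi}\phi(y)$ satisfies
$$
\mathcal N_{x,p,k}[Y]\ge\big(k-H(x,p)-CY\big)Y\quad\text{where }Y\le1.
$$
It is therefore a strict supersolution on $\{Y\le\eta\}$, for some $\eta\in(0,\frac12)$ independent of $M$.

Choose $k'$ with $\max(E,H)(x,p)<k'<k$, and a front $\Phi$ with constant $k'$. Since $H(x,p)<k'$, the root $\mu$ in Theorem 1.1(4) is smaller than $1$. Thus $e^\xi\Phi\to+\infty$ as $\xi\to+\infty$.

Choose $\xi_0$ such that $\Phi(\xi_0,\cdot)<\eta\min\phi/\max\phi$. Then choose $M$ such that $\max_yY(\xi_0,y)=\eta$. We have $\Phi<Y$ at $\xi=\xi_0$, and there is $\xi_1>\xi_0$ such that $Y<\Phi$ at $\xi=\xi_1$.

Take $\delta\in(0,a)$ so small that $\Phi+\delta<Y$ at $\xi=\xi_0$. We have
$$
\mathcal N_{x,p,k}[\Phi+\delta]=-(k-k')\,\partial_\xi\Phi+f(\Phi)-f(\Phi+\delta).
$$
This is positive where $1-a\le\Phi\le1-\delta$. After decreasing $\delta$, it is also positive on $\{\Phi\le1-a,\ \xi\le\xi_1\}$, which is compact and independent of $\delta$. Hence $\Phi+\delta$ is a strict supersolution on the compact set $\{\Phi+\delta\le1,\ \xi\le\xi_1\}$. An upper corrector is given by
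$$
\Psi_+=\begin{cases}\min(1,\Phi+\delta)&\text{if }\xi\le\xi_0,\\ \min(\Phi+\delta,Y)&\text{if }\xi_0\le\xi\le\xi_1,\\ Y&\text{if }\xi\ge\xi_1.\end{cases}
$$

**The case $p=0$.** For $\xi>\log M$, let $\Theta(\xi)=(e^\xi-M)^{-1}$, so that $-\Theta'=\Theta+M\Theta^2$. Where $\phi\Theta\le1$,
$$
\mathcal N_{x,0,k}[\phi\Theta]\ge\phi\Theta\,\big(k-H(x,0)+kM\Theta-C\phi\Theta\big).
$$
Take $M\ge C\max\phi/k$. On the same set, $\|\phi\Theta\|_2$ is bounded by a multiple of $\Theta$. Therefore $\min(1,\phi\Theta)$, extended by $1$ for $\xi\le\log M$, is an upper corrector. ∎

### 2.4 Continuity of the flux limiter

**Corollary 2.2.** *The function $E$ is continuous, and $v_0|p|\le E(x,p)\le C|p|$.*

*Proof.* Let $p\ne0$, and let $\Psi_-$ be a lower corrector for $(x,p,k_1)$. Let $\Psi_+$ be a positive continuous supersolution for $(x,p,k_2)$, equal to $1$ for large $-\xi$ and tending to $0$ as $\xi\to+\infty$. A translate of $\Psi_+$ in $\xi$ lies above $\Psi_-$. The frozen parabolic equation preserves this order, so
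$$
k_1\le k_2.\tag{2.3}
$$

A lower corrector exists for every $0<k_1<E(x,p)$. A function $\Psi_+$ as above exists for every $k_2>E(x,p)$. Indeed, (1.6) gives $\mu>0$ with $H(x,\mu p)<\mu k_2$, and we rescale in $\xi$ an upper corrector for $(x,\mu p,\mu k_2)$.

Both functions keep their properties when $(x,p)$ is replaced with a nearby $(x',p')$. We compare them, using (2.3), with the corresponding functions built at $(x',p')$. This gives $k_1\le E(x',p')\le k_2$, and proves continuity for $p\ne0$.

If $|p|=1$, then $\min(1,e^{-\xi})$ is a supersolution for a constant $k_2$ independent of $(x,p)$. This gives the upper bound, hence continuity at $p=0$. The lower bound follows from (1.4) and (1.6). ∎

We enlarge $\Lambda$ so that $\max(E,H)\le\Lambda(1+|p|^2)$.

## 3. The comparison principle

### 3.1 Main result

**Theorem 3.1.** *If $w_1$ is a subsolution and $w_2$ is a supersolution, then $w_1\le w_2$ in $Q$.*

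We regard the graph of $w_1$ as a front moving in the half-space $\{(x,W):W\ge0\}$, and work with its arrival time. As in [7], we first double only the variables tangent to $\{W=0\}$.

### 3.2 Arrival times

Let $w\ge0$ be locally bounded, upper semicontinuous, and satisfy (1.7). Let $v\in\mathbb R^d$, and let $W\in C^1([0,h])$ satisfy $W\ge0$ and $W'(s)\ge L(x+sv,v)$. Then
$$
w(t,x)\le W(0)\quad\Longrightarrow\quad w(t+h,x+hv)\le W(h).\tag{3.1}
$$
This is the usual suboptimality principle [6]. Indeed, (1.7) implies $\partial_tw+v\cdot Dw\le L(x,v)$ where $w>0$. One compares $w(t+s,x')$ with $W(s)+|x'-x-sv|^2/\alpha$ and lets $\alpha\to0$. The differential inequality is needed only at points where $w>W\ge0$.

Taking $v=0$ and using (1.5), we find
$$
w(t+h,x)\le\big(w(t,x)-r_0h\big)^+.\tag{3.2}
$$

**Lemma 3.2.** *Assume also that $w=0$ on $(0,\infty)\times G$. For $W\ge0$, set*
$$
T(x,W)=\inf\{t>0:\ w(t,x)\le W\}.
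$$
*Then $T$ is Lipschitz continuous, $T(\cdot,0)=\theta_w$, and $T\le d_G/v_0$. Almost everywhere,*
$$
|D_xT|\le\frac1{v_0},\qquad-\frac1{r_0}\le\partial_WT\le0,\qquad v\cdot D_xT+L(x,v)\,\partial_WT\le1\quad\text{for all }v.\tag{3.3}
$$

*Proof.* By (3.2), $w(t,x)\le W$ for all $t>T(x,W)$. Hence (3.1) gives
$$
T(x+hv,W(h))\le T(x,W(0))+h.\tag{3.4}
$$
Take $|v|=v_0$ and $W$ constant, which is allowed by (1.5). This gives the Lipschitz bound in $x$, and $T\le d_G/v_0$ follows since $T=0$ on $G$. The bound in $W$ comes from (3.2). Finally, at a point of differentiability with $W>0$, take $W'=L$ in (3.4) and let $h\to0$. ∎

### 3.3 Proof of Theorem 3.1

Let $T$ be the arrival time of $w_1$. Fix $t_1>0$ and $\beta>0$, and set
$$
Z(x,W)=\frac{T(x,W)-\beta W}{1+2\Lambda\beta},\qquad\kappa=\frac{1+\Lambda\beta}{1+2\Lambda\beta}<1,\qquad\tau(t)=t+\frac\beta{t_1-t}.
$$
By (3.3) and (1.5), there is $\beta'>0$ such that, almost everywhere,
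$$
\beta'\le-\partial_WZ\le C,\qquad v\cdot D_xZ+L(x,v)\,\partial_WZ\le\kappa\quad\text{for all }v.\tag{3.5}
$$
We claim that
$$
Z(y,w_2(t,y))\le\tau(t)\qquad\text{for }0<t<t_1,\ y\in\mathbb R^d.\tag{3.6}
$$
Suppose, on the contrary, that the difference equals $m>0$ at some point.

**Step 1: doubling the tangential variables.** Consider the upper semicontinuous function
$$
\Xi(t,x,y)=Z(x,w_2(t,y))-\tau(t)-\frac{|x-y|^2}{2\alpha}.
$$
Lemma 3.2 and the lower bound on $w_2$ in Definition 1.2 give
$$
\Xi\le\frac{\alpha}{2v_0^2}+\frac{d_G(y)}{v_0}-\beta'\Big(\frac{d_G(y)^2}{Ct}-Ct\Big)-\tau(t).
$$
For small $\alpha$, the maximum of $\Xi$ is thus attained at a point $(\bar t,\bar x,\bar y)$ in a compact subset of $(0,t_1)\times\mathbb R^{2d}$ independent of $\alpha$. The vector $p=(\bar x-\bar y)/\alpha$ satisfies $|p|\le1/v_0$. In particular, $|\bar x-\bar y|\to0$ as $\alpha\to0$.

**Step 2: the case $w_2(\bar t,\bar y)>0$.** Set $F(x,p,q)=qH(x,p/q)$ for $q>0$. This function is convex in $(p,q)$. Taking the supremum over $v$ in (3.5) gives $F(x,D_xZ,-\partial_WZ)\le\kappa$ almost everywhere.

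Let $Z_j$ be mollifications of $Z$. They are defined at the relevant points, because $w_2$ is bounded away from $0$ near $(\bar t,\bar y)$. By Jensen's inequality,
$$
F(x,D_xZ_j,-\partial_WZ_j)\le\kappa+o_j(1)\quad\text{for }x\text{ near }\bar x.
$$

In $\Xi$, replace $Z$ with $Z_j$ and subtract the squared distance to $(\bar t,\bar x,\bar y)$. The new function has local maximum points $(t_j,x_j,y_j)\to(\bar t,\bar x,\bar y)$. At $(x_j,w_2(t_j,y_j))$ we have
$$
D_xZ_j=p+o_j(1),\qquad q_j:=-\partial_WZ_j\in[\beta',C].
$$
Freeze $x=x_j$. Since $Z_j$ decreases in $W$, the implicit function theorem gives a smooth $\psi$ touching $w_2$ from below at $(t_j,y_j)$, with
$$
q_j\,\partial_t\psi=-\tau'(t_j)+o_j(1),\qquad q_j\,D\psi=p+o_j(1).
$$
Since $\tau'\ge1$, inequality (1.9) yields $F(y_j,p,q_j)\ge1-o_j(1)$.

Letting $j\to\infty$, we obtain $q\in[\beta',C]$ such that $F(\bar x,p,q)\le\kappa$ and $F(\bar y,p,q)\ge1$. This is impossible for small $\alpha$, because $F$ is uniformly continuous on the compact set involved.

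**Step 3: the case $w_2(\bar t,\bar y)=0$.** Now $Z(\cdot,0)-|\cdot-\bar y|^2/(2\alpha)$ is maximal at $\bar x$. By (1.8),
$$
E(\bar x,p)\le\kappa.\tag{3.7}
$$

*Choice of the slope.* Let $\kappa'=(1+\kappa)/2$, and consider the convex function
$$
J(\mu)=H(\bar x,\mu p)-\kappa'\mu.
$$
We have $r_0\le J(0)\le\Lambda$. By (1.6) and (3.7), $\inf_{\mu>0}J(\mu)/\mu\le\kappa-\kappa'<0$; this also holds if $p=0$. Hence $J$ has a smallest positive root $k$, and $J'(k)<0$. By (1.4) and convexity,
$$
r_0\le k\le\frac{\Lambda}{\kappa'-\kappa}.
$$
Set $v=D_pH(\bar x,kp)$ and $\ell=-L(\bar x,v)$. Then
$$
\ell=H(\bar x,kp)-kp\cdot v=k(\kappa'-p\cdot v)=-kJ'(k)>0.
$$
Integrating (3.5) in the direction $(v,-\ell)$, we get
$$
Z(\bar x,0)\le Z(\bar x-hv,h\ell)+\kappa h+o(h)\qquad\text{as }h\to0^+.\tag{3.8}
$$

*The test-function.* Set
$$
\zeta(t,y)=\tau(\bar t)-\tau(t)+p\cdot(y-\bar y)-\frac{|y-\bar y|^2}\alpha.
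$$
We show that $w_2\ge k\zeta$ near $(\bar t,\bar y)$. Since $\zeta$ is small there, it is enough to consider points where $h=w_2(t,y)/\ell$ is small. Combining $\Xi(t,\bar x-hv,y)\le\Xi(\bar t,\bar x,\bar y)$ with (3.8), we find
$$
\zeta(t,y)\le h(\kappa-p\cdot v)+o(h)\le h(\kappa'-p\cdot v)=\frac{w_2(t,y)}k.
$$
Thus $k\zeta$ touches $w_2$ from below at $(\bar t,\bar y)$, and (1.10) gives
$$
1\le\tau'(\bar t)\le\max\Big(E(\bar y,p),\ \frac{H(\bar y,kp)}k\Big).
$$
With $\bar x$ in place of $\bar y$, the right side equals $\kappa'<1$. The bounds on $p$ and $k$ do not depend on $\alpha$. By Corollary 2.2, we reach a contradiction for small $\alpha$. This proves (3.6).

**Step 4: conclusion.** Let $\beta\to0$ in (3.6). Since $t_1$ is arbitrary, $T(y,w_2(t,y))\le t$ in $Q$. In other words,
$$
w_1(t+h,y)\le w_2(t,y)\qquad\text{for all }h>0.\tag{3.9}
$$
It remains to remove the time shift. The function $w_2$ is a nonnegative supersolution of $\partial_tw+\Lambda(1+|Dw|^2)=0$ in $Q$, so it lies above the corresponding Hopf-Lax solutions. For $(t,x)\in Q$ and $0<h<t$, there is thus $y_h$ such that
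$$
w_2(t-h,y_h)+\frac{|x-y_h|^2}{4\Lambda h}\le w_2(t,x)+\Lambda h.
$$
As $h\to0$, we have $y_h\to x$. Lower semicontinuity then gives $|x-y_h|^2/h\to0$. By (3.1), (1.5) and (3.9),
$$
w_1(t,x)\le w_1\big(t-\tfrac h2,y_h\big)+\frac{|x-y_h|^2}{2\nu h}\le w_2(t,x)+o(1).
$$
This completes the proof. ∎

## 4. The passage to the limit: proof of Theorem 1.3

Let $\overline w$ and $\underline w$ be the upper and lower relaxed semi-limits of $w_\varepsilon=-\varepsilon\log u_\varepsilon$. We prove that they are respectively a subsolution and a supersolution.

**Step 1: bounds.** In the microscopic variables, the linear part of (1.1) is uniformly parabolic with bounded coefficients. Aronson's estimates [3], iterated in time, show that its kernel satisfies, for $s\ge1$,
$$
C^{-1}e^{-Cs-C|y-z|^2/s}\le\Gamma(s,y,z)\le Ce^{Cs-|y-z|^2/(Cs)}.
$$
Since $0\le f\le Cu$, we obtain, with another constant $C$,
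$$
\frac{d_G^2}{Ct}-Ct\le\underline w\le\overline w\le C\Big(t+\frac{d_G^2}t\Big).\tag{4.1}
$$

**Step 2: the equation ahead of the front.** This is the classical argument of [11, 23]. Suppose that $\overline w-\psi$ has a strict local maximum at a point $(t_0,x_0)$ where $\overline w>0$. Let $\phi$ solve (1.3) for $(x_0,D\psi(t_0,x_0))$.

Along a subsequence, $w_\varepsilon-\psi+\varepsilon\log\phi(x/\varepsilon)$ has local maximum points tending to $(t_0,x_0)$, at which $w_\varepsilon\to\overline w(t_0,x_0)$. At these points $u_\varepsilon\to0$, so $f/u_\varepsilon-r\to0$. Then (1.2) and (1.3) give (1.7) for $\overline w$. The same argument gives (1.9) for $\underline w$.

By (4.1), $\overline w\le Ct$ on $G$. Together with (3.2), this shows that $\overline w=0$ on $(0,\infty)\times G$. By Lemma 3.2, $\overline\theta=\theta_{\overline w}$ is Lipschitz continuous, and $\overline w=0$ in the open set $\{t>\overline\theta(x)\}$.

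**Step 3: $u_\varepsilon\to1$ locally uniformly in $\{t>\overline\theta(x)\}$.** We follow [12]. Let $z_\varepsilon$ tend to a point of this set, and take a small closed ball around that point. On the ball, $w_\varepsilon\to0$ uniformly. Hence $w_\varepsilon(z)-|z-z_\varepsilon|^2$ is maximal at some $\hat z_\varepsilon$ with $|\hat z_\varepsilon-z_\varepsilon|\to0$.

At $\hat z_\varepsilon$, the first derivatives of $w_\varepsilon$ tend to $0$ and $D^2w_\varepsilon\le2I$. By (1.2) and [H2],
$$
r_0\big(1-u_\varepsilon(\hat z_\varepsilon)\big)\le o(1).
$$
Since $w_\varepsilon(z_\varepsilon)\le w_\varepsilon(\hat z_\varepsilon)$, we get $u_\varepsilon(z_\varepsilon)\to1$.

**Step 4: the subsolution condition (1.8).** Let $\vartheta$ touch $\overline\theta$ from above at $x_0$. Set $t_0=\overline\theta(x_0)$ and $p=D\vartheta(x_0)$, and suppose that $E(x_0,p)>1$. Then $p\ne0$, so $x_0$ is not a minimum point of $\vartheta$, and $t_0>0$.

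Let $\Psi_-$ be a lower corrector for $(x_0,p,1)$, and set
$$
\psi=\vartheta(x)-t+|x-x_0|^2+(t-t_0)^2.
$$
Choose a cylinder $B=\{|t-t_0|<h,\ |x-x_0|<h\}$, so small that (2.2) holds and $\vartheta\ge\overline\theta$ in its closure. Let $\sigma=h^2/3$, and consider the subsolution
$$
U_\varepsilon=\Psi_-\Big(\frac{\psi-\sigma}\varepsilon,\frac x\varepsilon\Big).
$$
For small $\varepsilon$, it vanishes where $\psi\ge2\sigma$. On the compact set $\partial B\cap\{\psi\le2\sigma\}$, we have $t\ge\overline\theta(x)+\sigma$, so $u_\varepsilon\to1$ uniformly by Step 3. Since $\sup\Psi_-<1$, we obtain $U_\varepsilon\le u_\varepsilon$ on $\partial B$, hence in $B$.

Therefore $u_\varepsilon\ge1/2$ in a fixed neighborhood of $(t_0,x_0)$, and $\overline w=0$ there. This contradicts the definition of $t_0$.

**Step 5: the supersolution condition (1.10).** Let $\psi$ touch $\underline w$ from below at a point $(t_0,x_0)$ where $\underline w=0$. Set $(-k,p)=(\partial_t\psi,D\psi)(t_0,x_0)$, and suppose that $k>\max(E,H)(x_0,p)$. Let $\Psi_+$ be an upper corrector for $(x_0,p,k)$.

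We subtract $|x-x_0|^2+(t-t_0)^2$ from $\psi$, and choose $B$ and $\sigma$ as in Step 4. Then $\underline w\ge\psi+3\sigma$ on $\partial B$, so $w_\varepsilon\ge\psi+2\sigma$ on $\partial B$ for small $\varepsilon$. The lower bound in (2.1) gives
$$
u_\varepsilon\le\min\big(1,e^{-(\psi+2\sigma)/\varepsilon}\big)\le\Psi_+\Big(\frac{\psi+\sigma}\varepsilon,\frac x\varepsilon\Big)\quad\text{on }\partial B.
$$
By (2.2), the inequality between the extreme terms holds in $B$. The upper bound in (2.1) then gives $\underline w(t_0,x_0)\ge\sigma$, a contradiction.

**Step 6: conclusion.** By Theorem 3.1, $\overline w\le\underline w$. Hence $w_\varepsilon$ converges locally uniformly to a solution $w$, which is unique by the same theorem. In $\{t<\theta(x)\}$ we have $w>0$, so $u_\varepsilon\to0$. In $\{t>\theta(x)\}$, Step 3 applies. ∎

## 5. The motion of the front

### 5.1 Main result

Consider the Wulff shape
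$$
K(x)=\{v:\ v\cdot p\le E(x,p)\ \text{ for all }p\}.
$$
By (1.6), it contains $\{v:L(x,v)\le0\}$. By Corollary 2.2, it contains the ball of radius $v_0$, and every point of its interior belongs to $K(x')$ for $x'$ near $x$.

A Lipschitz path $(\gamma,W):[0,t]\to\mathbb R^d\times[0,\infty)$ is *admissible* if $\gamma(0)\in\overline G$, $W(0)=0$ and, almost everywhere,
$$
\dot W\ge L(\gamma,\dot\gamma)\ \text{ on }\{W>0\},\qquad\dot\gamma\in K(\gamma)\ \text{ on }\{W=0\}.
$$
Thus a path may ride the nonlinear front at no cost, leave it, pay the action of the linearized equation, and start a new front when $W$ returns to $0$. Set
$$
V(t,x)=\inf\{W(t):\ (\gamma,W)\text{ admissible},\ \gamma(t)=x\}.
$$

**Theorem 5.1.** *Let $w$ and $\theta$ be as in Theorem 1.3.*

1. *We have $w\le V$. If $E(x,\cdot)$ is convex for every $x$, then $w=V$.*
2. *If $H$ does not depend on $x$, Huygens' principle holds: $\theta$ is the largest Lipschitz function that vanishes on $G$ and satisfies $E(x,D\theta)\le1$ in the viscosity sense.*

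The flux limiter is convex in each of the following cases:

- if $d=1$;
- if there is no fast variable, since then $E=c(x)\sqrt{A(x)p\cdot p}$, where $c(x)$ is the minimal speed for $U_t=U_{\xi\xi}+f(x,U)$;
- in the KPP case, since then $E$ is the support function of $\{L\le0\}$.

In the last case, $V$ is the function of [12, 13, 23]. Part 2 covers the purely periodic media considered in [2, 21].

### 5.2 Proof of Theorem 5.1

**Step 1: $w\le V$.** Let $T$ be the arrival time of $w$, and let $(\gamma,W)$ be admissible. The function $m(s)=T(\gamma(s),W(s))$ is Lipschitz continuous, and $m(0)=0$.

At almost every $s$ with $W(s)>0$, inequality (3.4) along the tangent segment gives $m'(s)\le1$. At almost every $s$ with $W(s)=0$, we have $\dot W(s)=0$ and $\dot\gamma(s)\in K(\gamma(s))$. By (1.8) and the continuity of $E$,
$$
\dot\gamma(s)\cdot D\theta(x)\le1+o(1)\quad\text{for almost every }x\text{ as }x\to\gamma(s).
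$$
So again $m'(s)\le1$. Therefore $m(t)\le t$, and the continuity of $w$ gives $w(t,\gamma(t))\le W(t)$.

**Step 2: $V\le w$ if $E$ is convex.** By Theorem 3.1, it suffices to check that the upper semicontinuous envelope $V^*$ is a subsolution. Straight paths show that $V$ is locally bounded, and constant paths show that it vanishes on $G$.

Extending a path by a segment, we get, locally uniformly for small $h$,
$$
V(t+h,x+hv)\le\max\Big(V(t,x)+\int_0^hL(x+sv,v)\,ds,\ Ch\Big).
$$
The same inequality holds for $V^*$, and it implies (1.7).

Let $\vartheta(x)$ be the infimum of the times at which an admissible path reaches $(x,0)$. This function is Lipschitz continuous, since $K$ contains a fixed ball. Hence $V^*=0$ for $t>\vartheta(x)$. A path at $(x,W)$ reaches $(x,0)$ by standing still for a time $W/r_0$, so $V>0$ for $t<\vartheta(x)$. Thus $\vartheta=\theta_{V^*}$.

For $v$ interior to $K(x)$ and small $h$, we have $\vartheta(x)\le\vartheta(x-hv)+h$. Hence $\sup_{v\in K(x)}v\cdot D\vartheta\le1$ in the viscosity sense. When $E(x,\cdot)$ is convex, it is the support function of $K(x)$, and this is (1.8).

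**Step 3: Huygens' principle.** Let $\theta_E$ be the largest function described in part 2. By (1.8), $\theta\le\theta_E$. Set
$$
\widetilde w(t,x)=\Big[\inf\Big\{(t-s)\,L\Big(\frac{x-z}{t-s}\Big):\ z\in\mathbb R^d,\ \theta_E(z)\le s<t\Big\}\Big]^+.
$$
This function is locally bounded and upper semicontinuous. It satisfies (1.7) by the convexity of $L$, and it vanishes for $t>\theta_E(x)$.

Conversely, suppose that $\widetilde w(t,x)=0$, and take a minimizing sequence. Since $L$ is superlinear, a subsequence converges either to $(t,x)$ or to a point $(s,z)$ with $s<t$ and $L((x-z)/(t-s))\le0$. In the first case, $\theta_E(x)\le t$. In the second, the velocity $(x-z)/(t-s)$ belongs to $K(x')$ for every $x'$, so
$$
\theta_E(x)\le\theta_E(z)+t-s\le t.
$$
Thus $\theta_{\widetilde w}=\theta_E$, and $\widetilde w$ is a subsolution. Theorem 3.1 gives $\widetilde w\le w$, hence $\theta_E\le\theta$. ∎

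### 5.3 An example

Take $d=1$, $A=1$, $b=0$, $G=(-1,0)$ and
$$
f=r(x)\,u(1-u)\big(1+a(x)u\big),\qquad a\ge0.
$$
By Hadeler and Rothe [17], the minimal speed is $c=2\sqrt r$ if $a\le2$, and $c=\sqrt r\,\big(\sqrt{a/2}+\sqrt{2/a}\big)$ if $a\ge2$. Here $L=v^2/4-r(x)$.

Choose smooth functions $r$ and $a$ such that:

- $1\le r\le144$, with $r=1$ on $(-\infty,131]$ and $r(132)=144$;
- $a=2\cdot120^2$ on $[0,120]$, and $a=0$ on $[121,\infty)$.

We estimate the time at which the point $x=132$ is invaded. Huygens' principle predicts at least $5$, because $c=2$ on $[121,131]$. The formula based on the linearization predicts at least $132/24>5$, because it allows average speeds of at most $2\sqrt{144}$.

Now consider the following admissible path:

1. It travels at speed $120$ for a time $1$, with $W=0$.
2. It travels at speed $24$ for a time $1/2$, with $\dot W=144$.
3. It stays at $x=132$ for a time $1/2$, with $\dot W=-144$.

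It ends at $(132,0)$, so Theorem 5.1 gives $\theta(132)\le2$. The pushed front carries the tail forward, and the tail then starts a new front, earlier than either mechanism alone would allow.
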